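\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\be}{\mathbf e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\dt}{d.t.}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\id}{id}
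\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\codim}{codim}

\title[The degree of generic projections]{Zariski's dimensionality type of singularities.\\ The degree of generic projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zariski defined the dimensionality type of a hypersurface singularity through the successive discriminants of projections given by power series with indeterminate coefficients. Up to dimensionality type $2$, generic linear projections are known to give the same result. We treat an arbitrary dimensionality type $\sigma$. We show that generic polynomial projections of degree $O(\sigma^2)$ always suffice, and that a degree of order at least $\sqrt\sigma/\log\sigma$ is sometimes necessary. In particular, no fixed degree suffices for all hypersurfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

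Zariski's general theory of equisingularity \cite{Z79} attaches an integer, the dimensionality type, to each point of a hypersurface over an algebraically closed field of characteristic zero. One projects the hypersurface generically onto a space of its own dimension, replaces it by the discriminant locus, and repeats. The dimensionality type is the number of steps needed to reach a nonsingular hypersurface. Its level sets form a canonical stratification. We refer to \cite{Lip} and \cite{Par} for surveys.

The projections in this definition are power series all of whose coefficients are indeterminates. For a given singularity, polynomial projections of large enough degree will do, see \cite[Proposition 5.3]{Z79} and \cite{Hir}, but these papers give no explicit bound on the degree. Generic linear projections suffice for dimensionality type $1$ by \cite{Z65}. For dimensionality type $2$ this was proved by Brian\c con and Henry \cite{BH} for families of isolated surface singularities, and by Parusi\'nski and P\u aunescu in general. Their main theorem \cite[Theorem 1.1]{PP24} shows that, along a nonsingular subspace of codimension $2$, generic and generic linear Zariski equisingularity coincide in every system of coordinates. Whether this remains true in higher codimension is asked in \cite{Par}, \cite{PP24} and \cite{PP26}.

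We consider all dimensionality types. For a sequence $\be=(e_1,e_2,\dots)$ with $1\le e_j\le\infty$, the \emph{generic chain of type $\be$} is the sequence of corank one projections whose $j$-th member is a generic polynomial map of degree $e_j$, see Section \ref{sec:chains}. It defines a dimensionality type $\dt_\be$ and a notion of equisingularity. Zariski's notions correspond to $\be=(\infty,\infty,\dots)$ and the generic linear ones to $\be=(1,1,\dots)$. Our main theorem is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $(V,P)\subset(k^{r+1},P)$ be an algebroid hypersurface and let $1\le\sigma\le r$. The multiplicities of the first $\sigma$ discriminant loci of $V$ are the same for all local systems of coordinates and all generic chains with $e_1\ge C\sigma^2$. In particular, for such chains, $\dt_\be(V,P)=\dt(V,P)$ as soon as one of these numbers is at most $\sigma$.

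Moreover, if $S\subset\sing V$ is nonsingular of dimension $r-\sigma$, the following conditions are equivalent:
\begin{enumerate}
\item $V$ is equisingular along $S$ for Zariski's generic projections.
\item In some local system of coordinates, $V$ is equisingular along $S$ for some generic chain with $e_1\ge C\sigma^2$.
\item In every local system of coordinates, $V$ is equisingular along $S$ for every generic chain with $e_1\ge C\sigma^2$.
\end{enumerate}
\end{thm}

The bound depends neither on $V$ nor on $r$, and all projections after the first may be linear. The second theorem shows that the degree has to grow like a power of $\sigma$, even if all projections after the first are generic power series. For $d=1$ it answers the above question in the negative.

\begin{thm}\label{thm:lower}
There is an absolute constant $c_0>0$ with the following property. Let $\sigma\ge2$ and $1\le d\le c_0\sqrt\sigma/\log\sigma$. Then there are an algebraic hypersurface $V\subset k^{\sigma+2}$, a point $P\in V$, and a polynomial local system of coordinates at $P$, such that
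\[
\dt(V,P)=\sigma,\qquad \dt_\be(V,P)=\sigma+1\quad\text{whenever } e_1\le d.
\]
\end{thm}

Let $\delta(\sigma)$ be the least $d$ such that generic projections of degree $d$ compute the dimensionality type of every singularity of type $\sigma$, in every system of coordinates.

\begin{cor}\label{cor:delta}
For $\sigma\ge 2$ we have $c_0\sqrt\sigma/\log\sigma<\delta(\sigma)\le C\sigma^2$.
\end{cor}

Thus $\delta$ has polynomial growth. We do not determine the exponent. The proof gives $C=2^{233}$, which we have not tried to improve. For $\sigma\le2$ the results quoted above are of course sharper.

Theorem \ref{thm:main} is deduced in Section \ref{sec:proofmain} from Theorem \ref{thm:stable}, which says that any deformation of a generic polynomial system of coordinates of large degree is equisingular. This is a counterpart, in arbitrary codimension, of \cite[Theorem 4.6]{PP24}. Its proof has two parts. In Section \ref{sec:interp} we show that polynomials of degree $O(j^2)$ interpolate on certain schemes of length at most $2^j$. In Section \ref{sec:proofstable} we show that a point stays in the $j$-th discriminant as long as the coordinates are unchanged on one such scheme. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}, by making the successive discriminants evaluate a determinant that vanishes when the first projection has degree at most $d$.

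Several ideas are borrowed. Differentiating with respect to the parameters of a generic projection goes back to \cite{BH} and \cite{Tei}; see also \cite{EKL} for a related differentiation argument. The use of vanishing theorems for hypersurfaces through finite sets is due to Esnault and Viehweg \cite{EV}. Bounding regularity by complexes that are exact off a small set comes from \cite{GLP}. Encoding arithmetic by incidences follows von Staudt and Mn\"ev \cite{Mn}.

\subsection{Notation}
The field $k$ is algebraically closed of characteristic zero, and $N=r+1$. The hypersurface $V$ is given by a reduced $f\in k[[x_1,\dots,x_N]]$, and changes of coordinates are $k$-automorphisms. We write $D_F$ for the discriminant of a Weierstrass polynomial $F$, with $D_F=1$ if $\deg F\le1$. The space of polynomials of degree at most $m$ is denoted by $\cP_m$.

\section{Chains of projections and the dimensionality type}\label{sec:chains}

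\subsection{Generic chains}
Fix coordinates centered at $P$. A \emph{chain} is a sequence of germs of submersions $\pi^j:k^{N-j+1}\to k^{N-j}$, $1\le j\le N$. We put $\Pi^j=\pi^j\circ\dots\circ\pi^1$. The chain is \emph{generic of type $\be$} if the components of $\pi^j$ are
\[
\sum_{1\le|\alpha|\le e_j}u^{(j)}_{i,\alpha}\,x^\alpha,\qquad 1\le i\le N-j,
\]
where all the coefficients are algebraically independent over $k$. They are adjoined to the ground field.

Let $\Delta^0=V$ and let $\Delta^j\subset k^{N-j}$ be the reduced discriminant locus of $\pi^j|_{\Delta^{j-1}}$. Denote by $m_j$ its multiplicity, with $m_j=0$ if $\Delta^j$ is empty. The linear part of $\pi^{j+1}$ is generic, so $m_j$ is also the degree of $\pi^{j+1}|_{\Delta^j}$. Hence there is exactly one $j\le r$ with $m_j=1$, and the later discriminant loci are empty.

\begin{defn}
This index $j$ is denoted by $\dt_\be(V,P)$. Let $S\subset\sing V$ be nonsingular and put $S^i=\Pi^i(S)$. We say that $V$ is \emph{equisingular along $S$} for the chain if $S^i\subset\sing\Delta^i$ for all $i<\dt_\be(V,P)$.
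\end{defn}

For $\be=(\infty,\infty,\dots)$ these are Zariski's dimensionality type $\dt(V,P)$ and generic Zariski equisingularity. They do not depend on the coordinates, see \cite[Section 2]{PP24}.

\begin{lem}\label{lem:ramified}
Let $\dim S=r-\sigma$. For a generic chain the following are equivalent:
\begin{enumerate}
\item[(a)] $V$ is equisingular along $S$;
\item[(b)] $\Delta^j$ has multiplicity $m_j$ along $S^j$ for $0\le j\le\sigma$;
\item[(c)] $\Delta^j\cap(\pi^{j+1})^{-1}(S^{j+1})\subset S^j$, as sets, for $0\le j\le\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\Pi^j$ embeds $S$ for $j\le\sigma+1$. Zariski equisingularity along a subspace implies equimultiplicity \cite{Z75}, so (a) implies (b). Assume (b). Since $S^\sigma$ is a hypersurface and $\Delta^\sigma$ is reduced, $m_\sigma\le1$, and (a) follows. Also (c) follows, because $\pi^{j+1}|_{\Delta^j}$ has degree $m_j$.

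Assume (c). Let $g$ be a reduced equation of $\Delta^j$, let $\mu$ be its order along $S^j$, and let $v$ be a nonvanishing vector field tangent to the fibres of $\pi^{j+1}$. The initial part of $d^\mu g|_{S^j}$ does not involve the coefficients of $\pi^{j+1}$, so it does not vanish on the generic direction $v(0)$. Hence $d^\mu g(v,\dots,v)|_{S^j}\ne0$. The fibre through the generic point of $S^j$ therefore meets $\Delta^j$ there with multiplicity $\mu$, and (c) gives $\mu=m_j$.
\end{proof}

\subsection{Systems of coordinates}
Let $y=X(x)$ be a system of coordinates over an extension of $k$, possibly depending on formal parameters. It defines a chain, obtained by forgetting $y_N,y_{N-1},\dots$ in turn. Let $F_0$ be the Weierstrass polynomial in $y_N$ of $f\circ X^{-1}$, and let $F_{j}$ be the Weierstrass polynomial in $y_{N-j}$ of $(D_{F_{j-1}})_{\rm red}$. We call the $F_j$ the \emph{discriminant polynomials} of $X$. They are defined as long as the series involved are regular in their last variable.

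Let $S$ be a nonsingular germ defined over $k$, with a parameterization $p=p(\zeta)$. We say that $F_j$ is \emph{totally ramified along $S$} if
\begin{equation}\label{eq:tr}
F_j\bigl(X_1(p),\dots,X_{N-j-1}(p),T\bigr)=\bigl(T-X_{N-j}(p)\bigr)^{\deg F_j}
\end{equation}
identically in $T$, $\zeta$ and the parameters. This is condition (c) of Lemma \ref{lem:ramified} written in coordinates. We allow $S=\{P\}$.

\section{Generic polynomial systems of coordinates}\label{sec:generic}

The \emph{generic system of coordinates of degree $d$} is
\[
X^0_i=\sum_{1\le|\alpha|\le d}u_{i,\alpha}x^\alpha,\qquad 1\le i\le N,
\]
with indeterminate coefficients $u$. We denote its discriminant polynomials by $G_j\in k(u)[[y]]$. All of them are defined. Indeed, let $g\in GL_{N-j}(k)$ act on the first $N-j$ coordinates. The $j$-th discriminant locus of $gX^0$ is the image under $g$ of that of $X^0$, so it is regular in $y_{N-j}$ for a suitable $g$. But $gX^0$ and $X^0$ differ by a $k$-automorphism of $k(u)$.

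From now on $K$ is an algebraically closed extension of $k(u)$, and $C_0=2^{231}$.

\begin{thm}\label{thm:stable}
Let $\sigma\le r$ and $d\ge C_0(\sigma+1)^2$. Let $X^\tau\in K[[x,\tau]]^N$ be any deformation of $X^0$. Then the discriminant polynomials $F_j(y,\tau)$ of $X^\tau$ are defined for $j\le\sigma$, and
\begin{enumerate}
\item $F_j(y,0)=G_j(y)$;
\item if $S$ is a nonsingular germ defined over $k$, then $F_j$ is totally ramified along $S$ if and only if $G_j$ is.
\end{enumerate}
\end{thm}

The degree enters only through an interpolation property, which does not involve $V$.

\begin{defn}
A nonempty finite subset of $\A^n$ is a \emph{tree} if, for each $c\le n$, its projection to the first $c$ coordinates has at most $2^c$ points. We denote by $\cT_n$ the closure of the set of trees in $\bigsqcup_{\ell\le2^n}\operatorname{Hilb}^\ell(\A^n)$.
\end{defn}

\begin{thm}\label{thm:interp}
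Let $1\le n\le N$ and $d\ge C_0n^2$. Let $W\in\cT_n(K)$ be supported at the origin, and regard it as a subscheme of $\{0\}\times\A^n\subset\A^N$. Then the map
\[
\cP_d\longrightarrow\cO_W,\qquad g\longmapsto g\circ(X^0)^{-1},
\]
is surjective.
\end{thm}

The nonlinearity of $X^0$ is essential here. Indeed, $\cT_n$ contains the subscheme of length $2^n$ of the last coordinate axis, and in linear coordinates this scheme requires degree $2^n-1$.

We prove Theorem \ref{thm:interp} in Section \ref{sec:interp} and Theorem \ref{thm:stable} in Section \ref{sec:proofstable}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Put $C=4C_0$ and $d=C_0(\sigma+1)^2$. Fix a local system of coordinates and a type $\be$ with $e_1\ge C\sigma^2\ge d$. Consider the chain that begins with $(X^0_1,\dots,X^0_{N-1})$ and then forgets the last coordinate at each step. To each coefficient allowed by the type $\be$ add $\tau$ times a new indeterminate, and choose $K$ containing these indeterminates. The result is a generic chain of type $\be$ over $K((\tau))$.

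Let $X^\tau_N=X^0_N$ and let $X^\tau_{N-j}$ be the last component of $\Pi^j$. Then $X^\tau$ is a deformation of $X^0$ that fixes the origin. The map $(X^\tau_1,\dots,X^\tau_{N-j})$ differs from $\Pi^j$ by an automorphism of the target.

Apply Theorem \ref{thm:stable}. By (2) with $S=\{P\}$, each $F_j$ remains a Weierstrass polynomial over $K((\tau))$. By (1) its discriminant is nonzero. Hence, by induction on $j\le\sigma$, it is a reduced equation of $\Delta^j$, and
\[
m_j=\deg F_j=\deg G_j .
\]
By Lemma \ref{lem:ramified} and (2), $V$ is equisingular along $S$ for the chain if and only if $G_0,\dots,G_\sigma$ are totally ramified along $S$.

The polynomials $G_j$ do not depend on $\be$. So both conclusions agree with those for $\be=(\infty,\infty,\dots)$, which do not depend on the coordinates. \qed

\subsection{Open questions}

\begin{question}
What is the order of growth of $\delta(\sigma)$? Does Theorem \ref{thm:interp} hold with a bound linear in $n$?
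\end{question}

\begin{question}
In Theorem \ref{thm:lower}, projections of low degree overestimate the dimensionality type. Can projections of any fixed degree also underestimate it?
\end{question}

\section{Interpolation on limits of trees}\label{sec:interp}

In this section we work over $K$, and $A=2^{112}$.

\subsection{Limits of finite sets}
A finite scheme $Z\subset\A^c$ is a \emph{limit of $\ell$ points} if there are a smooth affine pointed curve $(T,o)$ and at most $\ell$ sections of $\A^c\times T\to T$ whose reduced union has fibre $Z$ over $o$.

We use the following properties of the multiplier ideal $\cJ(\fa)$ of a nonzero ideal sheaf on a smooth variety \cite[Sections 9.2--9.5]{Laz}.
\begin{enumerate}
\item[(M1)] $\fa\subset\cJ(\fa)$, and $\fb\subset\fa$ implies $\cJ(\fb)\subset\cJ(\fa)$.
\item[(M2)] If $Y$ is smooth of codimension $c$ and $\fa\subset I_Y^c$, then $\cJ(\fa)\subset I_Y$.
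\item[(M3)] If $H$ is a smooth irreducible hypersurface and $\fa\cO_H\neq0$, then $\cJ(\fa\cO_H)\subset\cJ(\fa)\cO_H$.
\item[(M4)] If $\fb(m)$ is globally generated on $\PP^c$, then $H^i(\cJ(\fb)(m'))=0$ for $i>0$ and $m'\ge m-c$.
\end{enumerate}

\begin{lem}\label{lem:multiplier}
Let $Z\subset\A^c$ be a limit of $4^c$ points. There is an ideal sheaf $\cJ\subset I_Z$ on $\PP^c$ such that
\begin{enumerate}
\item $\cO/\cJ$ has a finite resolution that begins with $\cO$ and consists of sums of line bundles $\cO(-e)$ with $e\le(A+1)c$;
\item the polynomials vanishing on the zero set of $\cJ$ in $\A^c$ have codimension at most $16^c$ in $\cP_{Ac}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I_1,\dots,I_\ell$ be the ideals of the sections and put $\mathfrak A=\bigcap I_i^c$. The quotient by $\mathfrak A$ is finite and torsion free over $T$, of rank at most $\ell\binom{2c-1}{c}\le16^c$. So the restriction $\fa$ of $\mathfrak A$ to the fibre over $o$ has colength at most $16^c$. By (M2), $\cJ(\mathfrak A)\subset\bigcap I_i$. By (M3), $\cJ(\fa)\subset I_Z$.

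Let $\fb$ be the ideal sheaf on $\PP^c$ generated by $\fa\cap\cP_{Ac}\subset H^0(\cO(Ac))$. It is nonzero, since $\dim\cP_{Ac}\ge A^c>16^c$. Put $\cJ=\cJ(\fb)$. By (M1) we have $\fb\subset\cJ\subset I_Z$, which gives (2). By (M4), $\cJ$ is $Ac$-regular in the sense of Castelnuovo and Mumford. The minimal free resolution of its homogeneous ideal then gives (1).
\end{proof}

\subsection{Hilbert functions of curves}
Let $F\supset K$ be a field and let $p\in F^n$. Put
\begin{align*}
h_p(m)&=\dim_K\{g(p):g\in\cP_m\},\\
T_p(m)&=\{v\in F^n: dg(p)v=0\text{ for all }g\in\cP_m\text{ with }g(p)=0\}.
\end{align*}

\begin{lem}\label{lem:hilbert}
{\rm(1)} If $h_p(Ac)\le2^{7c}$, then $\dim_FT_p(Ac)\le c/16$.

{\rm(2)} If $p$ is the generic point of an irreducible curve, then $h_p(im)-1\ge i\,(h_p(m)-1)$ for $i\ge1$. In particular $h_p(m)>m$.
\end{lem}

\begin{proof}
(1) Let $t=\dim T_p(Ac)$, and choose $t$ coordinates whose differentials are independent on $T_p(Ac)$. Suppose that a nonzero polynomial of degree at most $Ac$ in these coordinates vanishes at $p$, and take one of least degree. Its differential vanishes on $T_p(Ac)$, so all its partial derivatives vanish at $p$, a contradiction. Hence
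\[
2^{7c}\ge h_p(Ac)\ge\binom{Ac+t}{t}\ge A^{\min(t,c)} ,
\]
and $t\le c/16$.

(2) Fix a smooth point of the curve. Then $h_p(m)$ is the number of distinct orders of vanishing there of the nonzero functions induced by $\cP_m$. These orders add under multiplication, and $|E+E'|\ge|E|+|E'|-1$ for nonempty finite sets of integers.
\end{proof}

The next lemma is the key step. It says that a generic map cannot make the Hilbert function of a curve much smaller, even if the curve depends on the map.

\begin{lem}\label{lem:key}
Let $c\le n$, $c\le c'\le4c$ and $a=64An$. Let the components of $X:\A^n\to\A^c$ be polynomials of degree $a$ without constant term, whose coefficients are algebraically independent over $\Q$. Let $p$ be the generic point of an irreducible curve in $\A^n_K$ and let $q=X(p)$. If
\[
h_p(Ac')\le2^{7c'}\quad\text{and}\quad h_q(Ac)\le16^c,
\]
then $h_p(a)\le2^{7c}$.
\end{lem}

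\begin{proof}
Let $F=K(p)$. By Lemma \ref{lem:hilbert}, the spaces $T=T_p(Ac')$ and $T'=T_q(Ac)$ have dimension at most $c/4$. Choose at most $n$ polynomials $g_i\in\cP_{Ac'}$ that vanish at $p$ and whose differentials cut out $T$. Choose likewise at most $c$ polynomials $g'_l\in\cP_{Ac}$ for $q$ and $T'$.

Let $H$ be the space of $c$-tuples of elements of $\cP_a$ without constant term. Extend the partial derivatives with respect to the coefficients of $X$ first to $K$ and then to $F$. Taking $K$-linear combinations, we obtain derivations $\partial_\xi$ of $F$, linear in $\xi\in H$, that preserve $K$ and satisfy $X^\xi=\xi$. Here $g^\xi$ denotes the result of applying $\partial_\xi$ to the coefficients of $g$. Let
\[
U=\{\xi\in H:\ g_i^\xi(p)=0,\ (g'_l)^\xi(q)=0\ \text{ for all } i,l\}.
\]
Then $\codim U\le n\,h_p(Ac')+c\,16^c$.

Let $\xi\in U$. Differentiating $g_i(p)=0$ and $g'_l(q)=0$ gives $\partial_\xi p\in T$ and $\partial_\xi q\in T'$. Since $\partial_\xi q=\xi(p)+dX(p)\,\partial_\xi p$, we get
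\[
\xi(p)\in T'+dX(p)T\subset F^c .
\]
This $F$-subspace has dimension at most $c/2$, so it projects injectively to some set of at most $c/2$ coordinates. Therefore the $K$-space $\{\xi(p):\xi\in U\}$ has dimension at most $\frac c2h_p(a)$. Its dimension is also at least $c\,(h_p(a)-1)-\codim U$. Hence
\[
h_p(a)\le\frac{2n}{c}\,h_p(Ac')+2\cdot16^c+2 .
\]
Finally $\lfloor a/(Ac')\rfloor\ge8n/c$, so Lemma \ref{lem:hilbert}(2) gives $h_p(a)\ge\frac{4n}{c}h_p(Ac')$. It follows that $h_p(a)\le4\cdot16^c+4\le2^{7c}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:interp}}
The members of $\cT_n$ supported at the origin form a projective scheme. So the systems of coordinates of degree at most $d$ for which the conclusion holds for all $W$ form a Zariski open set, defined over $\Q$. It suffices to find one such system. Taking the identity in the first $N-n$ variables, we may assume $N=n$. We take for $X$ the generic system of degree $a=64An\le d$.

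Let $Z\cong W$ be the component at the origin of $X^{-1}(W)$. We must show that $\cP_d\to\cO_Z$ is onto. By curve selection and base change, $W$ is the special fibre of a union of sections whose general fibre is a tree. As $X$ is \'etale at the origin, these sections lift after a further base change. So $Z$ is a limit of $2^n$ points. Let $\cJ_*\subset I_Z$ be given by Lemma \ref{lem:multiplier}.

Let $c$ run over the powers of $2$ with $2c-1\le n$, and put
\[
X^{(c)}=(X_c,\dots,X_{2c-1}):\A^n\to\A^c .
\]
Our sections have at most $2^{2c-1}$ distinct projections to the coordinates $y_c,\dots,y_{2c-1}$. Apply Lemma \ref{lem:multiplier} to the limit of these projections. We get an ideal sheaf $\cJ_c$ on $\PP^c$ whose pull-back by $X^{(c)}$ is contained in $I_Z$.

Let $Y\subset\A^n$ be the common zero set of $\cJ_*$ and of these pull-backs. We claim that $Y$ is finite. Otherwise let $p$ be the generic point of a curve in $Y$. By Lemma \ref{lem:multiplier}(2),
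\[
h_p(An)\le16^n,\qquad h_{X^{(c)}(p)}(Ac)\le16^c\quad\text{for all } c .
\]
Apply Lemma \ref{lem:key} to the largest $c$ with $c'=n$, and then to the smaller values in decreasing order with $c'=2c$. At each step we obtain $h_p(Ac)\le h_p(a)\le2^{7c}$. For $c=1$ this reads $h_p(a)\le128$, contradicting $h_p(a)>a$.

Now pull back the resolution of each $\cO/\cJ_c$ to $\PP^n$, by substituting in its matrices the forms of degree $a$ that homogenize $(1,X^{(c)})$. Let $\cK$ be the tensor product of these complexes and of the resolution of $\cO/\cJ_*$. Then $\cK_0=\cO$, and all terms of $\cK$ are sums of line bundles $\cO(-e)$ with
\[
e\le(A+1)\Bigl(n+a\sum c\Bigr)\le(A+1)(1+64A)n^2\le d .
\]
So the terms of $\cK(d)$ have no higher cohomology, and $\cP_d=H^0(\cO(d))$ maps onto the hypercohomology group $\mathbb H^0(\PP^n,\cK(d))$.

At each point of $\A^n\setminus Y$ one of the factors of $\cK$ is split exact, so $\cK$ is exact there. Let $U\subset\A^n$ be an affine open set with $U\cap Y=\{0\}$. The Mayer--Vietoris sequence of the cover by $U$ and $\PP^n\setminus\{0\}$ shows that
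\[
\mathbb H^0(\PP^n,\cK(d))\longrightarrow\mathbb H^0(U,\cK(d))=\Gamma(U,\mathcal H_0(\cK))
\]
is onto. The last space maps onto $\cO_Z$, because all our ideals are contained in $I_Z$. \qed

\section{Proof of Theorem \ref{thm:stable}}\label{sec:proofstable}

We enlarge the deformation to
\[
X_\lambda=X^\tau+\sum_{0\le|\alpha|\le d}b_\alpha x^\alpha,\qquad\lambda=(b,\tau),
\]
where each $b_\alpha$ is a vector of $N$ formal parameters. We denote its discriminant polynomials by $\bF_j(y,\lambda)$, as long as they are defined.

For $\tau=0$ the situation is simple. Let $\bG_j(y,b)$ be obtained from $G_j$ by the Taylor expansion $u\mapsto u+b$ of its coefficients, followed by the translation $y\mapsto y-b_0$. This operation is a homomorphism of $k$-algebras. Hence $\bG_0=\bF_0|_{\tau=0}$, and $D_{\bG_j}$ and $\bG_{j+1}$ generate ideals with the same radical. If $G_j$ is totally ramified along $S$, then so is $\bG_j$. Also $\bG_j(y,0)=G_j$, so $\bG_j$ is reduced.

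\subsection{Points and tree schemes}
Define fields of Hahn series by $L_0=K$ and $L_{q+1}=L_q((s^\Q))$. Each $L=L_q$ is the Hahn field over $K$ with lexicographically ordered value group $\Q^q$. It is algebraically closed. Let $\cO$ be its valuation ring and $\fn$ the maximal ideal. By a \emph{point} we mean a tuple of elements of $\fn$, for some $L$. Formal power series over $K$ can be evaluated at points.

We write $\tilde L=L_{q+1}$. Setting $s=0$ defines a \emph{specialization} $\tilde\cO\to\cO$, which commutes with evaluation. We denote its kernel by $\fp$. If $g$ is a nonzero series, every point $z$ is the specialization of a point $\tilde z$ with $g(\tilde z)\neq0$. Indeed, some derivative of $g$ is a unit, so by Taylor's formula we may take $\tilde z=z+sv$ with $v$ a general vector over $K$.

Let $y$ be a point with $N-j$ coordinates. A \emph{tree scheme over $y$} is a scheme $W=\{y\}\times W'\subset\A^N_\cO$, where $W'\in\cT_j(\cO)$ has closed fibre supported at the origin. Each coordinate satisfies in $\cO_W$ a monic equation whose other coefficients lie in $\fn$. So, by Weierstrass division, formal series can be evaluated in $\cO_W$. For points $\lambda,\lambda'$ we write
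\[
\lambda'\sim_W\lambda\quad\text{if}\quad X_{\lambda'}\circ X_\lambda^{-1}=\id\ \text{ on } W .
\]

\begin{lem}\label{lem:trees}
{\rm(1)} Let $y^1\ne y^2$ be points that differ only in the last coordinate, and let $y'$ be their common projection. The union of a tree scheme over $y^1$ and a tree scheme over $y^2$ is a tree scheme over $y'$.

{\rm(2)} Let $W$ be a tree scheme with $j\le\sigma+1$, and let $\fa\subset\fn$ be an ideal. Suppose that $X_{\lambda'}\circ X_\lambda^{-1}\equiv\id$ modulo $\fa\cO_W$. Then there is $\lambda''\equiv\lambda'$ modulo $\fa$, with the same $\tau$-coordinate as $\lambda'$, such that $\lambda''\sim_W\lambda$.
\end{lem}

\begin{proof}
(1) The ring of the union is finite and torsion free over $\cO$, hence free. Two trees in $\A^j$, placed over distinct points of $\A^1$, form a tree in $\A^{j+1}$. Passing to closures, the generic fibre of the union belongs to $\cT_{j+1}$. So does the union itself, as $\cT_{j+1}$ is closed.

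(2) By Theorem \ref{thm:interp} and Nakayama's lemma, the functions $x^\alpha\circ X_\lambda^{-1}$, $|\alpha|\le d$, generate the $\cO$-module $\cO_W$. So the error can be removed by adding elements of $\fa$ to the $b$-coordinates of $\lambda'$.
\end{proof}

\subsection{Proof of (1)}
We show by induction on $j\le\sigma$ that $\bF_j$ is defined and has the following properties.
\begin{enumerate}
\item[(A$_j$)] $\bF_j|_{\tau=0}$ and $\bG_j$ generate ideals with the same radical.
\item[(B$_j$)] Over each field $L$, for every zero $(y,\lambda)$ of $\bF_j$ there is a tree scheme $W$ over $y$ such that $\bF_j(y,\lambda')=0$ whenever $\lambda'\sim_W\lambda$.
\end{enumerate}
For $j=0$ this is clear, with $W=\{y\}$. Assume it for $j$.

Let $(y',\lambda)$ be a zero of $D_{\bF_j}$. As $\bF_j$ is reduced, this zero is the specialization of a point $(\tilde y',\tilde\lambda)$ at which $D_{\bF_j}$ does not vanish. Then $\bF_j(\cdot,\tilde\lambda)$ has two distinct zeros $\tilde y^1,\tilde y^2$ over $\tilde y'$ with the same specialization. Let $\tilde W$ be the union of the tree schemes given for them by (B$_j$), and let $W$ be its specialization. By Lemma \ref{lem:trees}(1), $W$ is a tree scheme over $y'$.

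Suppose that $\lambda'\sim_W\lambda$. Then $X_{\lambda'}\circ X_{\tilde\lambda}^{-1}\equiv\id$ modulo $\fp\cO_{\tilde W}$. Lemma \ref{lem:trees}(2) gives $\lambda''\sim_{\tilde W}\tilde\lambda$ that specializes to $\lambda'$ and has the same $\tau$-coordinate. By (B$_j$),
\begin{equation}\label{eq:two}
\bF_j(\tilde y^1,\lambda'')=\bF_j(\tilde y^2,\lambda'')=0 .
\end{equation}
These two distinct roots specialize to a multiple root. Thus
\begin{equation}\label{eq:ruled}
D_{\bF_j}(y',\lambda')=0\quad\text{whenever }\lambda'\sim_W\lambda .
\end{equation}

Next choose a point $y'$ with $D_{G_j}(y')\ne0$. We claim that $D_{\bF_j}(y',0)\ne0$. If not, apply the construction above with $\lambda=\lambda'=0$. Then $\lambda''=(b'',0)$, and by \eqref{eq:two} and (A$_j$) both $\tilde y^1$ and $\tilde y^2$ are zeros of $\bG_j(\cdot,b'')$. Specializing, we get $D_{G_j}(y')=0$, a contradiction.

So $\bF_j|_{\tau=0}$ is a reduced Weierstrass polynomial, and (A$_j$) gives
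\begin{equation}\label{eq:equal}
\bF_j|_{\tau=0}=\bG_j .
\end{equation}
If $j<\sigma$, it follows that $D_{\bF_j}|_{\tau=0}=D_{\bG_j}$ is regular in $y_{N-j-1}$. Hence $\bF_{j+1}$ is defined and satisfies (A$_{j+1}$). It satisfies (B$_{j+1}$) by \eqref{eq:ruled}. This completes the induction.

By \eqref{eq:equal} the polynomials $\bF_j|_{b=0}$ are reduced. Therefore they are the discriminant polynomials $F_j$ of $X^\tau$, and $F_j(y,0)=G_j(y)$.

\subsection{Proof of (2)}
If $F_j$ is totally ramified along $S$, then so is $G_j$, by (1). Conversely, let $G_j$, and hence $\bG_j$, be totally ramified along $S$. Suppose that $\bF_j$ is not. Then \eqref{eq:tr} fails at some point $(\zeta,\lambda)$. Let $p=p(\zeta)$ and let $y^1$ consist of the first $N-j$ coordinates of $X_\lambda(p)$. There is a zero $y^2\neq y^1$ of $\bF_j(\cdot,\lambda)$ that differs from $y^1$ only in the last coordinate.

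Let $W$ be the union of $\{X_\lambda(p)\}$ and of the tree scheme over $y^2$ given by (B$_j$). Lemma \ref{lem:trees}(2), with $\lambda'=0$ and $\fa=\fn$, gives $\lambda''=(b'',0)\sim_W\lambda$. Then $X_{\lambda''}(p)=X_\lambda(p)$ and $\bG_j(y^2,b'')=0$. This contradicts \eqref{eq:tr} for $\bG_j$. Hence $\bF_j$ is totally ramified along $S$, and so is $F_j$. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Let $N=\sigma+2$ and $M=\binom{N+d}{d}-1\le(N+1)^d$. We use arithmetic circuits in which each gate has two inputs and computes a polynomial $\Gamma$ of degree at most $2$ in them. Let $\dep(M)$ be the least depth of such a circuit for the $M\times M$ determinant. By \cite{Cs} or \cite{Ber}, $\dep(M)=O(\log^2M)$. So, if $c_0$ is small enough,
\[
N\ge2\dep(M)+\log_2M+10 .
\]
Put $\ell=\dep(M)+2$, $q=2\ell+1$ and $h=N-q-2$. Then $2^{h-3}\ge M$. We write the coordinates on $k^N$ as
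\[
x=(t,w,z_q,\dots,z_1,y_1,\dots,y_h).
\]
The \emph{standard chain} forgets the last coordinate at each step. The point $P$ will lie on the $t$-axis.

The first $h$ projections will select $M$ pairs of points, each pair in one fibre of $\pi^1$. The next $q$ projections will compute a determinant that vanishes if a nonconstant polynomial of degree at most $d$ takes equal values on each pair.

\subsection{A tree of hyperplanes}\label{ssec:hyperplanes}
Choose distinct constants $\kappa_a$, indexed by the words $a$ in the letters $0,1$. For $|a|\le h-1$ define linear forms $R_a$ by $R_\emptyset=y_1$ and
\[
R_{a\epsilon}=y_{|a|+2}-\kappa_aw-\epsilon R_a,\qquad\epsilon\in\{0,1\}.
\]
Words of length $h-1$ are called \emph{leaves}, and $\mathbf 0$ is the leaf $0\cdots0$. For a leaf $a$ let $H_a=\{R_a=0\}\subset k^N$. These hyperplanes contain $\Sigma=\{w=y=0\}$.

Given a chain at $P$, define for shorter words
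\[
H_a=\pi^i(H_{a0}\cap H_{a1})\subset k^{N-i},\qquad i=h-1-|a| .
\]
For the standard chain, $H_a=\{R_a=0\}$. In that case $H_{a0}$ and $H_{a1}$ are transverse, and every $H_a$ is a graph over the target of the next projection. These conditions, and the other transversality conditions below, are open and concern only the linear part of the chain at $P$. We call a chain \emph{regular at $P$} if it satisfies all of them. The standard chain is regular, and hence so is every generic chain, in any system of coordinates. We consider only regular chains.

A nonsingular germ $E\subset k^N$ of codimension $j$ is a \emph{section} if $\Pi^j|_E$ is an isomorphism. Put $E_0=k^N$, and let $E_{i+1}\subset E_i$ be the preimage of $H_{0\cdots0}\subset k^{N-i}$. These are sections. On $B=E_h$ the functions $(t,w,z)$ are coordinates, and $\Sigma=B\cap\{w=0\}$. The germs $B\cap\{z_1=\dots=z_i=0\}$ are sections too. We put
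\[
B_s=B\cap\{z_1=\dots=z_{2s}=0\},\qquad B_*=B\cap\{z=0\}.
\]

Identify $B$ with $H_\emptyset$. Lifting successively through the isomorphisms $H_{a0}\cap H_{a1}\to H_a$, we get a map $p_a:B\to H_a$ for each leaf $a$. The map $p_{\mathbf 0}$ is the inclusion. Each $p_a$ is the identity on $\Sigma$, and $w\circ p_a$ is $w$ times a unit. By construction,
\begin{equation}\label{eq:fibres}
\Pi^i\circ p_a=\Pi^i\circ p_{a'}\quad\text{if $a$ and $a'$ have the same first $h-2-i$ letters.}
\end{equation}

Choose $M$ words $\beta$ of length $h-3$. For a polynomial map $\phi:k^N\to k^N$ define a function on the surface $B_*$ by
\[
\cD(t,w)=\det\bigl(\phi^\alpha\circ p_{\beta01}-\phi^\alpha\circ p_{\beta11}\bigr)_{\beta,\ 1\le|\alpha|\le d}\ .
\]

For the standard chain at the origin, $p_a(0,w)=wP_a$ on $B_*$. The $2M$ points $P_{\beta01},P_{\beta11}$ are nonzero and distinct, since their last coordinates are the $\kappa_{\beta0},\kappa_{\beta1}$. The functionals $g\mapsto g(Q)-g(Q')$ span the dual of $\cP_d/k$. So, by interpolation, we can fix $\phi$ with $\phi\equiv x$ modulo $\fm_0^2$ such that the polynomial $\cD(0,w)$ does not vanish at $w=1$. We also fix an integer $L\ge2$ such that
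\begin{equation}\label{eq:standard}
\cD(0,w)\not\equiv0\pmod{w^L}\quad\text{for the standard chain.}
\end{equation}

\subsection{The example}
Consider inputs $[a,\alpha]$, indexed by the leaves $a\ne\mathbf 0$ and by $0\le|\alpha|\le d$. Fix a circuit of depth $\ell$ that computes
\begin{equation}\label{eq:circuit}
\det\bigl([\beta01,\alpha]\,[\beta11,0]-[\beta01,0]\,[\beta11,\alpha]\bigr)_{\beta,\ 1\le|\alpha|\le d}\ .
\end{equation}
Inserting trivial gates, we may assume that the inputs have level $0$ and that each gate of level $s+1$ reads two nodes of level $s$. Put $n_s=(\ell+1-s)L$ and $e=n_0+L+1$. Let $V$ be the union of the following algebraic hypersurfaces:
\begin{enumerate}
\item the hyperplanes $H_a$, for all leaves $a$, and the hyperplanes $\{z_i=0\}$;
\item $\{R_{\mathbf 0}=w^ez_i\}$ for all $i$, and $\{R_a=w^{e+n_0}\phi^\alpha\}$ for all inputs $[a,\alpha]$;
\item for each gate $\Gamma$ of level $s+1$ and each $i>2s+2$, the zero set of the polynomial
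\begin{equation}\label{eq:gate}
w^{2n_s}\Bigl(z_i-w^{n_{s+1}}\,\Gamma\bigl(z_{2s+1}/w^{n_s},\,z_{2s+2}/w^{n_s}\bigr)\Bigr).
\end{equation}
\end{enumerate}

On an algebraic hypersurface of dimension $r$ only finitely many points have dimensionality type $r$, by \cite[Theorem 5.1]{Z79} and \cite{Hir}. Here $r=\sigma+1$. So we can choose $P=(t_0,0,\dots,0)$, $t_0\neq0$, such that
\begin{equation}\label{eq:true}
\dt(V,P)\le\sigma .
\end{equation}
We require also that $d\phi(P)$ be invertible and that the standard chain in the coordinates $\phi$ be regular at $P$. These two conditions hold at the origin, hence for almost all $t_0$.

Choose a polynomial map $\psi$ with
\[
\psi\equiv\phi\pmod{\fm_P^L},\qquad\psi\equiv x\pmod{\fm_0^L}.
\]
Our local system of coordinates at $P$ is $\psi-\psi(P)$. From now on we fix a generic chain of type $\be$ in these coordinates.

\begin{lem}\label{lem:det}
We have $\cD(t,w)\not\equiv0$ modulo $w^L$. If $e_1\le d$, then $\cD(t_0,w)\equiv0$ modulo $w^L$.
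\end{lem}

\begin{proof}
The Taylor coefficients of $\cD$ are rational functions of the coefficients of the chain, defined at all regular chains. So it suffices to prove the first claim for the standard chain in the coordinates $\psi$. This chain is polynomial, and it is regular both at $P$ and at the origin.

On $B_*$ the tuple $(p_a)$ solves a system of polynomial equations: $p_a\in H_a$, the relations \eqref{eq:fibres}, and the condition that $p_{\mathbf 0}$ have $(t,w,z)$-coordinates $(t,w,0)$. For $w=0$ the solution is $p_a=(t,0,\dots,0)$, and the linearized system is nondegenerate wherever the chain is regular. Solving order by order, we see that the coefficient of $w^i$ in $\cD$ is one and the same rational function of $t$ near $t_0$ and near $0$. At the origin the chain agrees with the standard one modulo $\fm_0^L$. So the first claim follows from \eqref{eq:standard}.

Let $e_1\le d$. The first component of $\pi^1$ is $g\circ\psi$, with $g$ a nonconstant polynomial of degree at most $d$. By \eqref{eq:fibres} it takes the same value at $p_{\beta01}$ and at $p_{\beta11}$. For $t=t_0$ we have $p_a\equiv P$ modulo $w$, hence $\psi\circ p_a\equiv\phi\circ p_a$ modulo $w^L$. Thus the coefficients of $g$ give a linear relation modulo $w^L$ between the columns of the matrix defining $\cD(t_0,w)$.
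\end{proof}

\subsection{Computing with discriminants}
For a section $E$ of codimension $j$ let $\Delta_E\subset E$ be the preimage of $\Delta^j$. The singular locus of $\Delta^j$ projects into $\Delta^{j+1}$. This has two consequences. First, every $H_a$ is contained in the discriminant locus of its ambient space. Second, if $E'\subset E$ are sections of codimensions $j+1$ and $j$, and $G$ is a hypersurface of $E$, then
\begin{equation}\label{eq:rule}
E'\cup G\subset\Delta_E,\quad E'\not\subset G\quad\Longrightarrow\quad G\cap E'\subset\Delta_{E'} .
\end{equation}

Call a section \emph{admissible} if it is reached from $k^N$ by a sequence of such steps $E\supset E'$ with $E'\subset\Delta_E$. If $E$ is admissible and $G\subset V$ is a hypersurface not containing $E$, then \eqref{eq:rule} gives $G\cap E\subset\Delta_E$. The section $B$ is admissible. So are $B_s$ and $B_*$, because $V$ contains the hyperplanes $\{z_i=0\}$.

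\begin{lem}\label{lem:input}
For each leaf $a\ne\mathbf 0$ there is a unit $\eta_a$ on $B$ with the following property. For all $|\alpha|\le d$ and all $i$, the set $\Delta_B$ contains a hypersurface $\{z_i=w^{n_0}\theta\}$ with $\theta\equiv\eta_a\cdot\phi^\alpha\circ p_a$ modulo $w^L$.
\end{lem}

\begin{proof}
In each space of the chain let $I$ denote the ideal of the image of $\Sigma$. Replace every leaf hyperplane $H_b$ by $\{R_b=g_b\}$ with $g_b\in I^e$, and repeat the construction of Section \ref{ssec:hyperplanes}. Tangent spaces at the base points do not change. Write $H_b$, for any word $b$, as a graph $v=\Phi_b$ over the next space. Its perturbation is then a graph $v=\Phi_b+\gamma_b$.

Suppose that $H_b$ has the reduced equation $R=0$ and that its perturbation is $R=g$, with $g\in I^e$. Write $R=U\cdot(v-\Phi_b)$ with $U$ a unit. The implicit function theorem gives
\[
\gamma_b\in I^e,\qquad\gamma_b\equiv(g/U)|_{H_b}\pmod{I^{2e-1}} .
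\]
This applies to the leaves, and then to shorter words with $R=\Phi_{b0}-\Phi_{b1}$ and $g=\gamma_{b1}-\gamma_{b0}$. By induction, on $B\cong k^{N-h}$,
\[
\gamma_\emptyset\equiv\sum_{b\text{ a leaf}}\xi_b\cdot g_b\circ p_b\pmod{w^{2e-1}},
\]
where the $\xi_b$ are units independent of the perturbation.

Take $g_{\mathbf 0}=w^ez_i$, $g_a=w^{e+n_0}\phi^\alpha$, and $g_b=0$ otherwise. The perturbed leaves lie in $V$. So $\Delta^{h-1}$ contains both $H_\emptyset$ and its perturbation, and $\{\gamma_\emptyset=0\}\subset\Delta_B$. Dividing $\gamma_\emptyset$ by $\xi_{\mathbf 0}w^e$ gives the result, with
\[
\eta_a=-\frac{\xi_a}{\xi_{\mathbf 0}}\Bigl(\frac{w\circ p_a}{w}\Bigr)^{e+n_0}.\qedhere
\]
\end{proof}

We now run the circuit in the ring $\cO_{B_*}/(w^L)$, giving the input $[a,\alpha]$ the value $\eta_a\cdot\phi^\alpha\circ p_a$. By \eqref{eq:circuit} the output is $\cD$ times a unit.

\begin{lem}\label{lem:gates}
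For every node of level $s$ and every $i>2s$, the set $\Delta_{B_s}$ contains a hypersurface $\{z_i=w^{n_s}\theta\}$ such that the class of $\theta$ in $\cO_{B_*}/(w^L)$ is the value of the node.
\end{lem}

\begin{proof}
For $s=0$ this is Lemma \ref{lem:input}. Consider a gate $\Gamma$ of level $s+1$ and let $i>2s+2$. By induction, its two inputs give hypersurfaces
\[
\{z_{2s+1}=w^{n_s}\theta'\},\qquad\{z_{2s+2}=w^{n_s}\theta''\}
\]
contained in $\Delta_{B_s}$. As $n_s\ge2$, they are tangent to the coordinate hyperplanes of $B_s$. So their intersection $E$ is a section, and it is admissible by \eqref{eq:rule}. Restricting \eqref{eq:gate} to $E$, we see that $\Delta_E$ contains the zero set of
\[
g=z_i-w^{n_{s+1}}\Gamma(\theta',\theta'') .
\]

The sections $B_{s+1}$ and $E$ project isomorphically onto the same space. This gives an isomorphism $\iota:B_{s+1}\to E$ that takes $\Delta_{B_{s+1}}$ to $\Delta_E$. The two sections have the same scheme-theoretic intersection with $\{w^{n_s}=0\}$, and $\iota$ is the identity on it. Hence $g\circ\iota\equiv g|_{B_{s+1}}$ modulo $w^{n_s}$. Since $n_s=n_{s+1}+L$, this means that $g\circ\iota=z_i-w^{n_{s+1}}\theta$ with $\theta\equiv\Gamma(\theta',\theta'')$ modulo $w^L$.
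\end{proof}

\subsection{End of the proof}
Apply Lemma \ref{lem:gates} to the output, with $i=q$. On $B_*$, the resulting $\theta$ is congruent modulo $w^L$ to $\cD$ times a unit. By Lemma \ref{lem:det},
\[
\theta|_{B_*}=w^m\theta_1,\qquad m<L,\qquad w\nmid\theta_1 .
\]
By \eqref{eq:rule}, the plane curve $\Delta_{B_*}\cong\Delta^\sigma$ contains $\{w\theta_1=0\}$.

In particular $\Delta^\sigma$ is nonempty for every type $\be$. For $\be=(\infty,\infty,\dots)$ this, together with \eqref{eq:true}, gives $\dt(V,P)=\sigma$.

Now let $e_1\le d$. By Lemma \ref{lem:det}, $w^L$ divides $\theta(t_0,w)$, so $\theta_1$ vanishes at $P$. Then $\Delta^\sigma$ has at least two branches. Thus $m_\sigma\ge2$, and $\dt_\be(V,P)=\sigma+1$. \qed

\end{document}
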